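\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\E{\textnormal{E}}
\def\Var{\textnormal{Var}}
\def\Cov{\textnormal{Cov}}
\def\Pn{\mathbb{P}_n}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{Efficiency bounds and optimal rates for instrumental variables \\ quantile models with a binary treatment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how precisely quantile and average treatment effects can be estimated in the instrumental variables quantile regression (IVQR) model with a binary treatment. Both answers depend on how the first stage changes across quantiles. We derive the semiparametric efficiency bound for quantile effects and show that the usual optimal-instrument estimator attains it if and only if the first stage is, up to location and scale, the same function of the instruments at every quantile. Otherwise that estimator is inefficient at all quantiles, by a factor that can be arbitrarily large. For the average effect we obtain the efficiency bound and the exact rate of convergence, allowing for unbounded outcomes and for a first stage that vanishes in the tails. The rate is root-$n$ if and only if an explicit integral is finite. A two-step estimator attains this rate and both bounds without knowledge of the tails. If the data come from a normal selection model with a discrete instrument and endogeneity correlation $\rho$, the rate for the average effect is $n^{-1/2}$ when $\rho^2<1/3$ and $n^{-(1-\rho^2)/(1+\rho^2)+o(1)}$ when $\rho^2>1/3$.
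\end{abstract}

\section{Introduction}

Instrumental variables (IV) are widely used to evaluate treatments that individuals choose for themselves. When effects are heterogeneous, an instrument by itself reveals them only for those whose choice it changes (Imbens and Angrist, 1994). The instrumental variables quantile regression (IVQR) model of Chernozhukov and Hansen (2005, 2006) (CH hereafter) adds a rank similarity condition. In return it identifies the quantile treatment effects (QTE) and the average treatment effect (ATE) of the whole population. This paper asks how precisely these parameters can be estimated when the treatment is binary.

For the QTE, the available efficiency theory takes one quantile at a time. CH (2006) and Kaido and W\"uthrich (2021) give estimators that attain the bound of Chamberlain (1987) for the moment restriction at the quantile of interest. The bound of Chen, Pouzo and Powell (2019) for nonparametric quantile IV also concerns a single quantile. The model, however, imposes the restriction at all quantiles. Pooling quantiles is known to help with exogenous regressors (Chen, Lin, Wang and Ying, 2017; Firpo et al., 2022), and Poirier (2017) treats independence restrictions with a finite-dimensional parameter. To our knowledge, the efficiency bound of the full IVQR model has not been derived.

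Less is known about the ATE, which integrates the QTE all the way into the tails. Vuong and Xu (2017) identify the mapping from each outcome to its counterfactual, and W\"uthrich (2019) studies a closed-form plug-in estimator. Feng, Vuong and Xu (2020) and Ma, Marmer and Yu (2023, 2025) estimate the mapping with compactly supported outcomes and complier densities bounded away from zero. These conditions fail in the normal selection model. The closest work on tails is Chhor, D'Haultf\oe uille, L'Hour and Mugnier (2026), who study the related changes-in-changes functional of Athey and Imbens (2006). They prove root-$n$ normality of the plug-in estimator under a strict inequality between tail exponents, and show that its asymptotic variance is finite only under that inequality when the exponents are exact. Their distributions are sampled directly, whereas those in IVQR are differences of observed distributions.

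This paper answers both questions in terms of the first stage at each quantile, which has a strength and a direction. The direction governs efficiency. In the single-quantile bound at $\tau$, the factor $\tau(1-\tau)$ that multiplies the first-stage term is replaced by a Green's function that depends on how fast the direction turns. If the direction changes anywhere, the optimal-instrument estimator can be improved at every quantile. The strength governs the rate for the ATE. We give that rate as an integral, prove that no estimator improves on it, and obtain a necessary and sufficient condition for root-$n$ estimation that also decides boundary cases. When the condition fails, the ATE is irregularly identified in the sense of Khan and Tamer (2010).

We then construct an estimator that attains all of these bounds. Its first step imputes counterfactual outcomes, as in Vuong and Xu (2017) and Feng, Vuong and Xu (2020), with a new data-driven truncation in the tails. Its second step subtracts a projection on overidentifying moments from many quantiles, a device familiar from Brown and Newey (1998).

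Section \ref{model} describes the model and its first stage. Section \ref{bounds} states the lower bounds, and Section \ref{estimation} presents the estimator and its asymptotic distribution. Section \ref{normal} applies the results to the normal selection model, and Section \ref{conclusion} closes. Proofs and examples are in the appendices.

\section{The first stage across quantiles}\label{model}

\subsection{The IVQR model with a binary treatment}

Let $Y$ be a scalar outcome, $D\in\{0,1\}$ a treatment and $Z$ a vector of discrete or continuous instruments. Let $q_d$ be the quantile function of the potential outcome under treatment $d$, and $F_d$ the corresponding distribution function. There are no covariates. CH (2005) show that independence and rank similarity imply the following representation.

\begin{assumption}\label{A1}
The data are $n$ independent copies of $(Y,D,Z)$, where $Y=q_D(U)$, the functions $q_0,q_1$ are continuous and strictly increasing, and the rank $U$ is uniform on $(0,1)$ and independent of $Z$.
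\end{assumption}

The QTE and the ATE are
\[
\alpha(\tau)=q_1(\tau)-q_0(\tau),\qquad \theta=\int_0^1\alpha(u)\,du,
\]
and the model implies
\begin{equation}\label{moment}
P[Y\le q_D(u)\mid Z]=u\qquad\text{for all }u\in(0,1).
\end{equation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(P_Z)$, and $f^\circ=f-\E f(Z)$. We also put $t(u)=\min(u,1-u)$ and $b_u(v)=\one\{v\le u\}-u$. Integrals without limits are over $(0,1)$, primes denote derivatives in $u$, and $\Pn$ denotes a sample average.

\subsection{Strength and direction of the first stage}

Let $p(u,z)=P[D=1\mid U=u,Z=z]$ and $\pi_d(u)=P[D=d\mid U=u]$. The first stage at quantile $u$, its strength and its direction are
\[
\delta(u)=p(u,\cdot)-\pi_1(u),\qquad s(u)=\|\delta(u)\|,\qquad e(u)=\delta(u)/s(u).
\]
Thus $\delta(u)$ and $e(u)$ are mean-zero functions of the instruments. We also need the weight
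\[
w(u)=\pi_1(u)q_0'(u)+\pi_0(u)q_1'(u).
\]

Alejo, Galvao and Montes-Rojas (2021) show that the Jacobian conditions of IVQR are embedded in a density-weighted first stage. Here this link is explicit. If $\varphi$ is the conditional density of $Y$ given $(D,Z)$ at $q_D(u)$, the Jacobian of \eqref{moment} with respect to $(q_1(u),q_0(u))$ has entries
\[
\E[\varphi D\mid Z]=\frac{p(u,Z)}{q_1'(u)},\qquad \E[\varphi(1-D)\mid Z]=\frac{1-p(u,Z)}{q_0'(u)}.
\]
They span the same space as $1$ and $\delta(u)$. The rank condition of CH is therefore $s(u)>0$, and the optimal instruments at $u$ are $1$ and $e(u)$. Chamberlain's bound for $\alpha(\tau)$, based on \eqref{moment} at $u=\tau$ alone, is
\begin{equation}\label{VCH}
V_{CH}(\tau)=\tau(1-\tau)\,\alpha'(\tau)^2+\tau(1-\tau)\,\frac{w(\tau)^2}{s(\tau)^2}.
\end{equation}

\subsection{Relevance and regularity conditions}

Fix a known function $g$ of the instruments with $|g|\le1$, and let $\zeta(u)=\langle g,\delta(u)\rangle$. The next two conditions involve a constant $K\ge2$, which need not be known.

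\begin{assumption}\label{A2}
$\zeta(u)\ge s(u)/K>0$ for all $u$, and $s(1/2)\ge1/K$.
\end{assumption}

\begin{assumption}\label{A3}
Each $q_d$ is $C^2$ and each $p(\cdot,z)$ is $C^1$ on $(0,1)$.\\
(a) $t|\partial_up(u,z)|\le K$, $t\|\delta'\|\le Ks$, and $t|f'|\le Kf$ for $f\in\{q_0',q_1',\pi_0,\pi_1\}$.\\
(b) If $u,v$ are on the same side of $1/2$ and $t(u)\le t(v)$, then
\[
\frac{f(u)}{f(v)}\le K\Big(\frac{t(v)}{t(u)}\Big)^{1/8}\ \text{ for }f\in\{\pi_0,\pi_1,s\},\qquad
\frac{q_d'(u)}{q_d'(v)}\le K\Big(\frac{t(v)}{t(u)}\Big)^{7/4}.
\]
(c) $\int q_d^2\le K$ and $1/K\le q_d'(1/2)\le K$.
\end{assumption}

Let $\mathcal P(K)$ be the set of laws that satisfy Assumptions \ref{A1}--\ref{A3}. The model is the union of these sets over $K$.

Assumption \ref{A2} requires one index of the instruments to stay correlated with the first stage. It allows the strength to vanish in the tails. Suppose that $Z$ takes finitely many ordered values and that $p(u,z)$ is nondecreasing in $z$, as under the monotonicity condition of Imbens and Angrist (1994). For any strictly increasing $g$, both $\zeta(u)$ and $s(u)$ are then comparable to $\max_zp(u,z)-\min_zp(u,z)$, so the assumption reduces to the rank condition.

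Assumption \ref{A3}(a) is of the type introduced by Cs\"org\H o and R\'ev\'esz (1978) for quantile processes. Given (a) and (c), part (b) holds for some $K$ whenever the five functions are regularly varying at both ends. This follows from Potter's bounds (Bingham, Goldie and Teugels, 1987, Theorem 1.5.6), because a bounded function has a nonnegative index and (c) forces the index of $q_d'$ to be at least $-3/2$. Normal, lognormal and finite-variance Student outcomes are all allowed.

Identification follows as in Vuong and Xu (2017). The function $H(u)=\int_0^u\zeta$ is strictly increasing, and
\begin{equation}\label{ident}
(2d-1)\,\E[g^\circ(Z)\one\{D=d,Y\le y\}]=H(F_d(y)).
\end{equation}
Equating the left sides for $d=0$ and $d=1$ pairs the outcomes that have the same rank, and \eqref{moment} then gives that rank.

\section{Lower bounds}\label{bounds}

\subsection{The efficiency bounds}

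A submodel is a path $P_\varepsilon$ in the model that is differentiable in quadratic mean at $P_0=P$. The efficiency bound is the supremum of the Cram\'er--Rao bounds over submodels. For $\theta$, as for an ordinary mean, we consider submodels along which $\int\alpha$ can be differentiated under the integral sign.

Let $\mathbb W$ be the space of absolutely continuous functions $m$ on $[0,1]$ with $m(0)=m(1)=0$ and $m'\in L^2$. Define
\[
\mathcal E(m)=\int\big\{m'(u)^2+\|e'(u)\|^2m(u)^2\big\}du,\qquad
G(\tau)=\max_{m\in\mathbb W,\ \mathcal E(m)\le1}m(\tau)^2 .
\]
Thus $G(\tau)$ is the diagonal of the Green's function of $-d^2/du^2+\|e'(u)\|^2$ with zero boundary values.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1}--\ref{A3} hold.\\
(i) The efficiency bound for $\alpha(\tau)$ is
\[
V(\tau)=\tau(1-\tau)\,\alpha'(\tau)^2+G(\tau)\,\frac{w(\tau)^2}{s(\tau)^2}.
\]
If $e$ is constant, then $V=V_{CH}$. Otherwise $V(\tau)<V_{CH}(\tau)$ for every $\tau\in(0,1)$.\\
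(ii) The efficiency bound for $\theta$ is
\[
V_\theta=\Var[\alpha(U)]+\sup_{m\in C_c^1(0,1),\ \mathcal E(m)\le1}\Big(\int\frac{mw}{s}\Big)^2 .
\]
It is finite if and only if
\[
\mathcal J:=\int\Big(\frac{t(u)w(u)}{s(u)}\Big)^2du<\infty .
\]
\end{theorem}
\begin{proof}
See Appendix A.
\end{proof}

The direction is constant exactly when $p(u,z)=\pi_1(u)+s(u)e(z)$. This is automatic for a binary instrument, but it is a functional form restriction for any other. Example 1 in Appendix B shows that $V(\tau)/V_{CH}(\tau)$ can be arbitrarily small.

\subsection{The rate for the average effect}

Define
\begin{equation}\label{rate}
\Lambda(u)=n\,t(u)s(u)^2,\qquad r_n(P)^2=\int\frac{t(u)^3w(u)^2}{1+\Lambda(u)}\,du .
\end{equation}
By monotone convergence, $nr_n^2$ increases to $\mathcal J$. Hence $r_n$ has order $n^{-1/2}$ if and only if $\mathcal J<\infty$.

\begin{theorem}\label{T2}
There are constants $c>0$ and $K'$, depending only on $K$, with the following property. For every $P\in\mathcal P(K)$ and every $n$ there is $\tilde P\in\mathcal P(K')$, with $\chi^2$-divergence at most $1/n$ from $P$ and $c\le r_n(\tilde P)/r_n(P)\le1/c$, such that every estimator $T_n$ satisfies
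\[
\max_{Q\in\{P,\tilde P\}}Q^n\big[\,|T_n-\theta(Q)|\ge c\,r_n(P)\big]\ge\frac14 .
\]
\end{theorem}
\begin{proof}
See Appendix A.
\end{proof}

The bound holds around every law in the model, and the alternative $\tilde P$ has tails of the same order as $P$.

\subsection{Intuition for the bounds}

Suppose that the treated outcome of rank $u$ is wrongly paired with the untreated outcome of rank $u+k(u)$. To first order, \eqref{moment} is then violated by $k(u)\delta(u)=m(u)e(u)$, up to sign and a term free of $Z$, where $m=ks$. The information against this pairing is $\int\|(me)'\|^2=\mathcal E(m)$. The single-quantile calculation lets a violation at $\tau$ fade out while keeping the direction $e(\tau)$. In the full model it must follow $e(u)$, and the turning makes it easier to detect.

For the rate, about $nt$ observations have ranks at distance of order $t$ from an endpoint, so $\Lambda$ is their concentration parameter. Their ranks can be paired with an error of order $t/\sqrt{1+\Lambda}$, which moves the ATE by $t^2w/\sqrt{1+\Lambda}$. Adding the squares over dyadic values of $t$ gives \eqref{rate}.

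\section{Estimation and asymptotic distribution}\label{estimation}

\subsection{The estimator}

The estimator has two steps. Bars denote sample means, and any quantity that is undefined in a given sample is set to zero.

\medskip
\noindent\textbf{1)} The first step imputes the missing potential outcomes. The sample version of \eqref{ident} is
\[
\hat H_d(y)=(2d-1)\,\Pn\big[(g(Z)-\bar g)\one\{D=d,Y\le y\}\big].
\]
The two functions start at zero and end at a common value $\hat H_\infty$, but need not be monotone. For observation $i$, put
\[
H_i^-=\hat H_{D_i}(Y_i),\qquad H_i^+=\hat H_\infty-\hat H_{D_i}(Y_i-).
\]
Let $N_i^-$ and $N_i^+$ count the observations with treatment $D_i$ whose outcomes are at most $Y_i$ and at least $Y_i$, respectively. With $\sigma_i^\pm=(N_i^\pm)^{1/2}/n$, define
\[
\lambda^\pm=\max_i\frac{\sigma_i^\pm}{1+(H_i^\pm/\sigma_i^\pm)^2}.
\]
These are the noise levels at the points where the signal first emerges from each tail. Let $\ell_i$ be the point of $[\lambda^-,\hat H_\infty-\lambda^+]$ closest to $H_i^-$, and set
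\[
\hat Y_i(D_i)=Y_i,\qquad \hat Y_i(1-D_i)=\min\{y:\hat H_{1-D_i}(y)\ge\ell_i\}.
\]
Let $\hat q_d$ be the empirical quantile function of the $\hat Y_i(d)$. The first-step estimators are $\hat\alpha=\hat q_1-\hat q_0$ and $\hat\theta=\Pn[\hat Y(1)-\hat Y(0)]$.

\medskip
\noindent\textbf{2)} The second step uses the remaining moments. Let $f_1,f_2,\ldots$ be functions bounded by one whose span is dense in $L^2(P_Z)$, for instance the indicators of rectangles with rational corners. Let $N$ be the largest power of two not exceeding $\log n$. For $u\in\{1/N,\ldots,(N-1)/N\}$ and $f\in\{f_1,\ldots,f_N\}$, compute
\[
\hat\mu_{u,f}=\Pn\big[(f(Z)-\bar f)\one\{Y\le\hat q_D(u)\}\big].
\]
Lemma \ref{L1} below shows that the influence functions of $\hat\mu_{u,f}$ and $\hat\alpha(u)$ are
\begin{equation}\label{IF}
\mu_{u,f}=b_u(U)\Big\{f^\circ(Z)-\frac{\langle f,\delta(u)\rangle}{\zeta(u)}g^\circ(Z)\Big\},\qquad
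\chi_u=-b_u(U)\Big\{\alpha'(u)+\frac{w(u)}{\zeta(u)}g^\circ(Z)\Big\}.
\end{equation}
Stack the moments in vectors $\hat\mu$ and $\mu$, and let
\[
\beta(\tau)=\big(\E[\mu\mu^\top]+I/N\big)^{-1}\E[\mu\chi_\tau].
\]
We estimate $\beta(\tau)$ by plugging into the identity
\[
\E[b_u(U)f^\circ(Z)\,b_v(U)\tilde f^\circ(Z)]=(\min(u,v)-uv)\,\Cov(f(Z),\tilde f(Z)).
\]
Covariances are replaced by sample covariances. With $a_n=n^{-1/4}$, the quantities $q_d'(u)$ and $\E[f(Z)p(u,Z)]$ are replaced by
\begin{equation}\label{nuis}
\frac{\hat q_d(u+a_n)-\hat q_d(u)}{a_n}\qquad\text{and}\qquad
\frac{\Pn[f(Z)D\one\{\hat q_1(u)<Y\le\hat q_1(u+a_n)\}]}{a_n}.
\end{equation}
Applied to $1$, $g-\bar g$ and $f-\bar f$, the second expression estimates $\pi_1$, $\zeta$ and $\langle f,\delta\rangle$. The final estimators are
\[
\tilde\alpha(\tau)=\hat\alpha(\tau)-\hat\beta(\tau)^\top\hat\mu,\qquad
\tilde\theta=\hat\theta-\frac1N\sum_{j=1}^{N-1}\hat\beta(j/N)^\top\hat\mu .
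\]

\subsection{Asymptotic distribution}

For large $n$, choose $h_-,h_+\in(0,1/2)$ with $\Lambda(h_-)=\Lambda(1-h_+)=1$. Write $h=h_-$ on $(0,1/2]$ and $h=h_+$ on $(1/2,1)$. Define $A_n$ and $\omega_n$ by
\[
A_n'=\one\{t>h\}\frac w\zeta,\qquad\int A_n=0,\qquad
\omega_n^2=\int\frac{t^3w^2}{1+\Lambda}\min(1,h/t)^{1/32}.
\]
The following expansion of the first step is the main technical result.

\begin{lemma}\label{L1}
The following hold uniformly over $P\in\mathcal P(K)$.\\
(a) $\hat\theta-\theta=\Pn[\alpha(U)-\theta+g^\circ(Z)A_n(U)]+O_p(\omega_n)$.\\
(b) For some $\eta>0$, uniformly over $t(u)\ge1/(2N)$ and $f\in\{f_1,\ldots,f_N\}$,
\[
\hat\alpha(u)-\alpha(u)=\Pn\chi_u+O_p(n^{-1/2-\eta}),\qquad
\hat\mu_{u,f}=\Pn\mu_{u,f}+O_p(n^{-1/2-\eta}).
\]
\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

\begin{theorem}\label{T3}
Let Assumptions \ref{A1}--\ref{A3} hold.\\
(i) For every $\tau\in(0,1)$, $\tilde\alpha(\tau)$ is regular and $\sqrt n\,(\tilde\alpha(\tau)-\alpha(\tau))\stackrel d\to\mathcal N(0,V(\tau))$.\\
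(ii) If $\mathcal J<\infty$, then $\tilde\theta$ is regular and $\sqrt n\,(\tilde\theta-\theta)\stackrel d\to\mathcal N(0,V_\theta)$.\\
(iii) Whether or not $\mathcal J$ is finite,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{P\in\mathcal P(K)}P^n\big[\,|\tilde\theta-\theta(P)|>Mr_n(P)\big]=0,
\]
and the same holds for $\hat\theta$.
\end{theorem}
\begin{proof}
See Appendix A.
\end{proof}

Parts (i) and (ii) match Theorem \ref{T1}, and part (iii) matches Theorem \ref{T2}. The first step, which has no tuning parameter, already attains the optimal rate.

\begin{remark}
Standard errors come from the same plug-in quantities. The proof of Theorem \ref{T3} shows that $\chi_\tau-\beta(\tau)^\top\mu$ converges in mean square to the efficient influence function of $\alpha(\tau)$. If $\mathcal J<\infty$, then $N^{-1}$ times its sum over the grid converges to that of $\theta$. The plug-in errors decay polynomially in $n$, so the estimated variances of these two variables are consistent for $V(\tau)$ and $V_\theta$.
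\end{remark}

\section{Application: the normal selection model}\label{normal}

Suppose that the data are generated by
\[
Y=m_D+\sigma_D\epsilon_D,\qquad D=\one\{\nu\le Z\},
\]
where $m_d$ and $\sigma_d>0$ are constants and $(\epsilon_0,\epsilon_1,\nu)$ is independent of $Z$. Each pair $(\epsilon_d,\nu)$ is standard bivariate normal with the same correlation $\rho\in(-1,1)$, so rank similarity holds. The scalar instrument takes finitely many values, from $z_{\min}$ to $z_{\max}>z_{\min}$, and $g$ is strictly increasing. The researcher assumes only the IVQR model.

\begin{proposition}\label{P1}
Assumptions \ref{A1}--\ref{A3} hold for some $K$.\\
(i) If $\rho\ne0$ and $Z$ takes at least three values, then $V(\tau)<V_{CH}(\tau)$ for every $\tau$.\\
(ii) $\mathcal J<\infty$ if and only if either $\rho^2<1/3$, or $\rho^2=1/3$ and $z_{\min}<0<z_{\max}$.\\
(iii) If $\rho^2>1/3$, then $r_n=n^{-(1-\rho^2)/(1+\rho^2)+o(1)}$.
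\end{proposition}
\begin{proof}
See Example 2 in Appendix B.
\end{proof}

The threshold $|\rho|\approx0.577$ does not depend on how far the instrument moves the probability of treatment. With $\rho=0.8$, for example, each QTE is estimable at the rate $n^{-1/2}$, while the best rate for the ATE is about $n^{-0.22}$. A strong first stage on average therefore does not guarantee standard inference on the ATE.

\section{Conclusions}\label{conclusion}

This paper derives the efficiency bounds of the IVQR model with a binary treatment, finds the exact rate for the ATE, and gives an estimator that attains them. Changes in the direction of the first stage make other quantiles informative about the quantile of interest. Decay in its strength limits what can be learned about the average.

The results are asymptotic, and the choices of $N$ and $a_n$ were made to keep the proofs simple rather than for finite-sample performance. Two extensions remain open. The first is to allow continuous covariates and multivalued treatments. The second is to drop Assumption \ref{A2} for continuous instruments whose first stage concentrates on a shrinking set of values in the tails, where the direction itself would have to be estimated.

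\appendix

\section*{Appendix A: Proofs}

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $K$ unless stated otherwise, and $O_p$ statements are uniform over $\mathcal P(K)$. Since $|g|\le1$ and $\delta'=s'e+se'$ with $\langle e,e'\rangle=0$,
\begin{equation}\label{basic}
s/K\le\zeta\le s\le1,\qquad \zeta\le2\min(\pi_0,\pi_1),\qquad\|e'\|\le K/t .
\end{equation}
Each of $q_d',\pi_d,s,\zeta,w$ is of order one at $1/2$ and has logarithmic derivative $O(1/t)$. Each therefore lies between multiples of $t^C$ and $t^{-C}$, and changes by a bounded factor when $u$ moves by at most $t(u)/2$. We call the last property local comparability. Assumption \ref{A3}(b) gives $t^2w\lesssim t^{1/8}$, so $n^{-1/2}\lesssim r_n\lesssim1$. We use Hardy's inequalities
\begin{equation}\label{hardy}
\int\frac{m^2}{t^2}\le4\int m'^2,\qquad\int\{A-A(1/2)\}^2\le4\int t^2A'^2,
\end{equation}
valid for $m\in\mathbb W$ and for locally absolutely continuous $A$. By \eqref{basic} and \eqref{hardy}, $\mathcal E(m)\asymp\int m'^2$.

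Both lower bounds use the following alternatives. They change the pairing of outcomes and then reweight the data to restore independence.

\begin{lemma}\label{L2}
There are $c_0>0$ and $K'$, depending only on $K$, with the following property. Let $P\in\mathcal P(K)$, and let $k,\xi\in C_c^\infty(0,1)$ satisfy $\int\xi=0$ and
\[
|k|/t+|k'|+t|k''|+|\xi|+t|\xi'|\le c_0 .
\]
Put $\psi(u)=u+k(u)$, $T=DU+(1-D)\psi^{-1}(U)$,
\[
\Sigma(u,z)=p(u,z)+\psi'(u)\{1-p(\psi(u),z)\},\qquad R(u)=\int_0^u\{\E\Sigma(v,Z)+\xi(v)\}dv .
\]
Then the law $\tilde P$ with density $R'(T)/\Sigma(T,Z)$ relative to $P$ belongs to $\mathcal P(K')$. Its quantile functions satisfy $\tilde q_1\circ R=q_1$ and $\tilde q_0\circ R=q_0\circ\psi$, and $r_n(\tilde P)\asymp r_n(P)$.
\end{lemma}

\begin{proof}
Tildes in this proof refer to $\tilde P$. Put $\Delta(u,z)=p(\psi(u),z)-p(u,z)$. By Assumption \ref{A3}(a), $|\Delta|\lesssim c_0$, and $\Delta(u,Z)$ has standard deviation $O(c_0s(u))$. Hence
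\[
\Sigma=1+k'(1-p)-\psi'\Delta=1+O(c_0),\qquad R'=1+O(c_0),\qquad t|\partial_u\Sigma|+t|R''|\lesssim1 .
\]
Under $P$, the density of $T$ given $Z$ is $\Sigma(\cdot,Z)$. Under $\tilde P$ the law of $Z$ is therefore unchanged, and $R(T)$ is uniform and independent of $Z$. This gives Assumption \ref{A1}, the stated $\tilde q_d$, and $\tilde p(R(u),z)=p(u,z)/\Sigma(u,z)$.

If a function is Lipschitz with constant $L_j$ in its $j$th argument, its standard deviation is at most $\sum_jL_j$ times the standard deviations of the respective arguments. This follows by comparing two independent copies of the arguments. As a function of $(p,\Delta)$, the difference $p/\Sigma-p$ has Lipschitz constants $O(c_0)$ and $O(1)$. Thus $\|\tilde\delta\circ R-\delta\|\lesssim c_0s$. For small $c_0$ it follows that $\tilde s\circ R\asymp s$ and $\tilde\zeta\circ R\ge s/(2K)$.

Next, $t\,\partial_u(p/\Sigma)$ is a bounded Lipschitz function of $p$ and $t\,\partial_up$, evaluated at $(u,z)$ and $(\psi(u),z)$. These four arguments are bounded and have standard deviations $O(s)$. Hence $t\|(\tilde\delta\circ R)'\|\lesssim s$.

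By \eqref{basic}, $t\,\E|\partial_up(u,Z)|\le t|\pi_1'|+t\|\delta'\|\lesssim\min(\pi_0,\pi_1)$. Differentiating $p/\Sigma$ and $1-p/\Sigma=\psi'\{1-p(\psi,z)\}/\Sigma$ and taking expectations then gives $\tilde\pi_d\circ R\asymp\pi_d$ and $t|(\tilde\pi_d\circ R)'|\lesssim\pi_d$.

Finally, $\tilde q_1'\circ R=q_1'/R'$ and $\tilde q_0'\circ R=\psi'\,(q_0'\circ\psi)/R'$ are comparable to $q_1'$ and $q_0'$ and have logarithmic derivatives $O(1/t)$. Since $R'\asymp1$ and $t\circ R\asymp t$, Assumptions \ref{A2} and \ref{A3} hold with a new constant, and a change of variable gives $r_n(\tilde P)\asymp r_n(P)$.
\end{proof}

We also need test functions. Call the intervals $[2^{-j-1},2^{-j}]$, $j\ge1$, and their mirror images blocks. Let $F>0$ be locally comparable and let $B$ be a finite union of blocks. On each block in $B$ place a rescaled copy of one fixed nonnegative smooth bump, multiplied by the value of $F$ at the center of the block. The sum $k$ satisfies
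\begin{equation}\label{bump}
k\ge0,\qquad k+t|k'|+t^2|k''|\lesssim F\one_B,\qquad\int kw\asymp\int_BFw .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: an orthogonal decomposition.} Let $\mathbb L$ be the space of square-integrable $S(U,Z)$ with $\E[S|U]=\E[S|Z]=0$. For $m\in\mathbb W$, let $S_m$ be the function $(me)'(U)$ evaluated at $Z$. Then $S_m\in\mathbb L$ and $\E S_m^2=\mathcal E(m)$, so $\mathbb S=\{S_m:m\in\mathbb W\}$ is closed. Let $\mathbb M\subset\mathbb L$ be the closed span of the $\mu_{u,f_l}$, for dyadic $u$ and all $l$, and let $\Pi$ be the orthogonal projection onto $\mathbb M$.

For $S\in\mathbb L$ put $I_S(u)=\int_0^uS(v,\cdot)\,dv$. Then
\begin{equation}\label{pair}
\E[S\,b_u(U)f(Z)]=\langle I_S(u),f\rangle .
\end{equation}
The map $f\mapsto f^\circ-\langle f,\delta(u)\rangle g^\circ/\zeta(u)$ is a bounded projection onto the mean-zero functions orthogonal to $e(u)$. So $S\perp\mathbb M$ if and only if $I_S(u)$ is a multiple $m(u)e(u)$ for every dyadic $u$, and hence by continuity for every $u$. In that case $m=\langle I_S,e\rangle$ is locally absolutely continuous, tends to zero at both ends, and has $\mathcal E(m)=\E S^2$. Thus $S=S_m$, and $\mathbb L=\mathbb S\oplus\mathbb M$.

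\emph{Step 2: derivatives along any submodel.} Let $P_\varepsilon$ have score $S$ and quantile functions $q_{d,\varepsilon}$. Fix $u$ and put $x_d=F_d(q_{d,\varepsilon}(u))$. For bounded $f$, the variable $f(Z)(\one\{Y\le q_{D,\varepsilon}(u)\}-u)$ has mean zero under $P_\varepsilon$. Its mean under $P$ is
\begin{equation}\label{meanP}
\int_u^{x_1}\E[f(Z)p(v,Z)]\,dv+\int_u^{x_0}\E[f(Z)\{1-p(v,Z)\}]\,dv .
\end{equation}
This tends to zero, because $P_\varepsilon\to P$ in total variation. Taking $f=g^\circ$ gives $H(x_1)-H(x_0)\to0$, and taking $f=1$ then gives $x_d\to u$. Differentiability in quadratic mean now implies that \eqref{meanP} equals $-\varepsilon\E[S\,b_u(U)f(Z)]+o(\varepsilon)$. The same two choices of $f$ show that the $x_d$ have derivatives at $\varepsilon=0$, given by
\[
\pi_1\dot x_1+\pi_0\dot x_0=-\E[S\,b_u(U)],\qquad\zeta\,(\dot x_1-\dot x_0)=-\E[S\,b_u(U)g^\circ(Z)].
\]
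Taking $f=f_l^\circ$ gives $\E[S\mu_{u,f_l}]=0$, so every score is orthogonal to $\mathbb M$. Moreover,
\begin{equation}\label{deriv}
\dot\alpha(u)=q_1'\dot x_1-q_0'\dot x_0=\alpha'(\pi_1\dot x_1+\pi_0\dot x_0)+w(\dot x_1-\dot x_0)=\E[S\chi_u].
\end{equation}

\emph{Step 3: a rich family of submodels.} Fix $k,\xi\in C_c^\infty(0,1)$ with $\int\xi=0$, and apply Lemma \ref{L2} to $(\varepsilon k,\varepsilon\xi)$ for small $\varepsilon$. By the mean value theorem, $\{\Sigma(T,Z)-1\}/\varepsilon$ converges boundedly to $(k\pi_0)'-(k\delta)'$ evaluated at $(U,Z)$. Likewise $\{R'(T)-1\}/\varepsilon$ converges boundedly to $(k\pi_0)'+\xi$ evaluated at $U$. The path is therefore differentiable in quadratic mean, with score $\xi(U)+S_{ks}$.

The functions $ks$ are dense in $\mathbb W$. These scores thus form a linear space whose closure contains $\mathbb S$ and every square-integrable mean-zero function of $U$. Along these paths, the difference quotients of $\alpha$ are bounded and compactly supported. By \eqref{pair} and \eqref{deriv},
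\begin{equation}\label{thetadot}
\dot\theta=\int\alpha\xi-\int kw .
\end{equation}

\emph{Step 4: the QTE.} Put $\chi_\tau^*=\chi_\tau-\Pi\chi_\tau$. By Step 2, $\dot\alpha(\tau)=\E[S\chi_\tau^*]$ along every submodel. By Step 1, $\chi_\tau^*$ is the sum of $-\alpha'(\tau)b_\tau(U)$ and the projection of $\chi_\tau$ onto $\mathbb S$. By Step 3 it is a limit of scores. Hence the efficiency bound is $\E[\chi_\tau^{*2}]$. Equation \eqref{pair} gives $\E[\chi_\tau S_m]=-w(\tau)m(\tau)/s(\tau)$, so the projection has variance $G(\tau)w(\tau)^2/s(\tau)^2$.

For $m\in\mathbb W$ we have $m(\tau)^2=(\int b_\tau m')^2\le\tau(1-\tau)\int m'^2$. Equality with $m\ne0$ requires $m'$ to be proportional to $b_\tau$, and such an $m$ has no zero in $(0,1)$. Thus $G(\tau)\le\tau(1-\tau)$, with equality if and only if $e'$ vanishes identically.

\emph{Step 5: the ATE.} Suppose that $\mathcal J<\infty$. By \eqref{hardy} there is $A\in L^2$ with $A'=w/\zeta$ and $\int A=0$. As $a\downarrow0$, dominated convergence gives
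\begin{equation}\label{chi}
\int_a^{1-a}\chi_u\,du\longrightarrow\chi:=\alpha(U)-\theta+g^\circ(Z)A(U)\qquad\text{in }L^2(P).
\end{equation}
So $\dot\theta=\E[S\chi]$. As in Step 4, the bound is the variance of $\chi^*=\chi-\Pi\chi$, which is finite. For $m\in C_c^1(0,1)$,
\[
\E[\chi S_m]=\int A\,(m\zeta/s)'=-\int mw/s,
\]
so that variance is $V_\theta$.

Suppose instead that $\mathcal J=\infty$. Take $\xi=0$ and $k$ from \eqref{bump} with $F=t^2w/s^2$. Then $\int kw\asymp\int_B(tw/s)^2$ and $\mathcal E(ks)=\int\|(k\delta)'\|^2\lesssim\int_B(tw/s)^2$. The ratio $(\int kw)^2/\mathcal E(ks)$ diverges as $B$ increases to $(0,1)$. By \eqref{thetadot}, both $V_\theta$ and the efficiency bound are infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $B$ to carry at least half of the integral in \eqref{rate}. Take $\xi=0$ and $k$ from \eqref{bump} with
\[
F=\frac{c_1}{r_n}\,\frac{t^3w}{1+\Lambda}.
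\]
Restricting \eqref{rate} to one block gives $r_n^2\gtrsim t^4w^2/(1+\Lambda)$ at every $u$, so $F\lesssim c_1t$. Lemma \ref{L2} therefore applies when $c_1$ is small. Here $R'=\E\Sigma(\cdot,Z)$, and the $\chi^2$-divergence of $\tilde P$ from $P$ is
\[
\int\E\frac{(R'-\Sigma)^2}{\Sigma}\lesssim\int\|\delta-\psi'\,(\delta\circ\psi)\|^2\lesssim\int\frac{s^2F^2}{t^2}
=\frac{c_1^2}{nr_n^2}\int\frac{t^3w^2\Lambda}{(1+\Lambda)^2}\le\frac{c_1^2}n .
\]
Fix $c_1$ so that the divergence is at most $(\log2)/n$. The divergence of $\tilde P^n$ from $P^n$ is then at most one, and their total variation distance is at most $1/2$.

Since $\theta(\tilde P)=\int(q_1-q_0\circ\psi)R'$ and $R'=\pi_1+\psi'\,(\pi_0\circ\psi)$,
\[
\theta(P)-\theta(\tilde P)=\int(q_0\circ\psi-q_0)\,\pi_1+\int(q_1\circ\psi-q_1)\,\psi'\,(\pi_0\circ\psi)\asymp\int kw\gtrsim r_n .
\]
No estimate is at distance less than half of this gap from both values. The two error probabilities therefore sum to at least $1/2$.
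\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
We work with ranks. Write $\hat H_d(u)$ for $\hat H_d(q_d(u))$, and let $U_i^*=F_{1-D_i}(\hat Y_i(1-D_i))$ be the rank of the imputed outcome. Put $B_n(u)=\Pn[g^\circ(Z)b_u(U)]$, and let $\mathbb F_n$ be the empirical distribution function of the $U_i$. Steps 1--4 treat the lower half, with $h=h_-$. The upper half is handled by reflection.

\emph{Step 1: signal and noise.} The equation $\Lambda(h)=1$ gives $1/n\le h\lesssim n^{-\eta}$ for some $\eta>0$. Assumption \ref{A3}(b) gives
\begin{equation}\label{Lam}
\Lambda(x)\gtrsim(x/h)^{3/4}\quad(h\le x\le1/2),\qquad H(x)\lesssim\sqrt{h/n}\,(x/h)^{7/8}\quad(x\le h).
\end{equation}
Let $\sigma(x)=\sqrt{x/n}\,(x/h)^{1/8}$, so that $\sigma(x)\le x$ for $x\ge h$. Since $\zeta\asymp s(x/2)$ on $[2x/3,3x/4]$, \eqref{Lam} yields
\begin{equation}\label{signal}
H(x)-H(2x/3)\gtrsim\sigma(x)(x/h)^{1/4}\qquad(2h\le x\le1).
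\end{equation}

For a function $f$ of $(D,Z)$ with $|f|\le2$ and an interval $I$, let $\mathbb D_f(I)=(\Pn-P)[f\one\{U\in I\}]$. Fix an interval $J$ and let $N_J$ count the ranks in it. Symmetrization, L\'evy's maximal inequality and Khintchine's inequality give $\E\sup_{I\subset J}|\mathbb D_f(I)|^r\lesssim n^{-r}\E N_J^{r/2}$ for $r=2,4$. Covering $(0,x]$ by $O(x/\ell)$ overlapping intervals of length $2\ell$, we obtain
\begin{equation}\label{maximal}
\E\sup_{I\subset(0,x]}|\mathbb D_f(I)|^2\lesssim\frac xn,\qquad
\E\sup_{I\subset(0,x],\,|I|\le\ell}|\mathbb D_f(I)|^4\lesssim\frac{x\ell}{n^2},
\end{equation}
the first for all $x$ and the second for $1/n\le\ell\le x$.

Let $\mathcal G_M$ be the event that the following statements and their mirror images hold, for $f=\one\{D=d\}$ and $f=g^\circ(Z)\one\{D=d\}$, $d=0,1$, and all $x\in[h,1]$:
\begin{itemize}
\item[(E1)] $|\mathbb D_f(I)|\le M\sigma(x)$ for $I\subset(0,x]$;
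\item[(E2)] $|\mathbb D_f(I)|\le M\sqrt{x/n}\,(h/x)^{1/32}$ for $I\subset(0,x]$ with $|I|\le x(h/x)^{1/4}$;
\item[(E3)] $|\mathbb D_f(I)|\le Mn^{-1/2}$ for all $I$;
\item[(E4)] $\mathbb F_n(Mh)\ge Mh/2$.
\end{itemize}
Up to constants, it suffices to check (E1) and (E2) at $x=2^jh$ and $x=1$. By \eqref{maximal}, their failure probabilities there are $O(M^{-4}(h/x)^{1/2})$ and $O(M^{-4}(h/x)^{1/8})$, which are summable. Inequality \eqref{maximal} also handles (E3), and Chebyshev's inequality handles (E4). Thus $P^n(\mathcal G_M)\ge1-C/M$ for large $n$. Until the end of Step 5 we work on $\mathcal G_M$ with $n$ large, and constants may also depend on $M$. By (E1) and (E3),
\begin{equation}\label{noise}
\mathbb F_n(u)\lesssim u\vee h,\qquad|\hat H_d(u)-H(u)|\lesssim\sigma(u\vee h)\qquad(0<u<1).
\end{equation}

\emph{Step 2: the truncation level.} By \eqref{noise}, $\sigma_i^-\lesssim\sqrt{(U_i\vee h)/n}$. If $U_i/h$ exceeds a large constant, \eqref{signal} and \eqref{noise} give
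\begin{equation}\label{Hbig}
H_i^-\gtrsim\sqrt{U_i/n}\,(U_i/h)^{3/8}.
\end{equation}
The $i$th term in the definition of $\lambda^-$ is then $\lesssim\sqrt{U_i/n}\,(h/U_i)^{3/4}\le\sqrt{h/n}$. Every other term is at most $\sigma_i^-\lesssim\sqrt{h/n}$.

Conversely, by (E4) one treatment group has at least $nMh/4$ ranks in $(0,Mh]$. The largest of them has $\sigma_i^-\gtrsim\sqrt{h/n}$, and $|H_i^-|\lesssim\sqrt{h/n}$ by \eqref{Lam}, \eqref{noise} and local comparability. Hence
\begin{equation}\label{lambda}
\lambda^-\asymp\sqrt{h/n}.
\end{equation}

In particular $\lambda^\pm\to0$, and the upper truncation is inactive when $U_i\le1/2$. The jumps of $\hat H_d$ are at most $2/n$, so for these observations
\begin{equation}\label{cross}
\hat H_{1-D_i}(U_i^*)\ge\lambda^-,\qquad|\hat H_{1-D_i}(U_i^*)-\max(H_i^-,\lambda^-)|\le4/n .
\end{equation}
We use no other property of the imputation. For $U_i>1/2$, the same two inequalities hold with $\hat H_\infty-\hat H_{1-D_i}(U_i^*-)$, $H_i^+$ and $\lambda^+$. This justifies the reflection.

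\emph{Step 3: expansion of the imputed ranks.} Let $U_i\le1/2$. By \eqref{noise}, \eqref{lambda} and \eqref{cross},
\[
|H(U_i^*)-H(U_i)|\lesssim\sigma(U_i\vee U_i^*\vee h).
\]
Comparing this with \eqref{signal}, we find a constant $L$ such that either $U_i\vee U_i^*\le Lh$ or $2/3<U_i^*/U_i<3/2$. By \eqref{Hbig} we may enlarge $L$ so that $H_i^-\ge\lambda^-$ whenever $U_i>Lh$.

Now let $x=U_i\in(Lh,1/2]$ and $d=D_i$. Local comparability and \eqref{Lam} give
\begin{equation}\label{close}
|U_i^*-x|\lesssim\sigma(x)/s(x)\lesssim x(h/x)^{1/4}.
\end{equation}
We have $\hat H_1(x)-\hat H_0(x)=B_n(x)-\Pn[g^\circ]\{\mathbb F_n(x)-x\}$. So (E3) and \eqref{cross} imply
\[
\hat H_{1-d}(U_i^*)-\hat H_{1-d}(x)=(2d-1)B_n(x)+O(1/n).
\]
By \eqref{close}, the interval between $x$ and $U_i^*$ splits into boundedly many intervals covered by (E2) at $2x$. The left side therefore equals $H(U_i^*)-H(x)+O(\sqrt{x/n}\,(h/x)^{1/32})$. Centering by $\bar g$ contributes only $O(n^{-1/2}|U_i^*-x|+1/n)$, which this error absorbs. Also,
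\[
H(U_i^*)-H(x)=\zeta(x)(U_i^*-x)+O\big(\sigma(x)(h/x)^{1/4}\big).
\]
Since $\sqrt{x/n}/s(x)=x\Lambda(x)^{-1/2}$, we conclude that
\begin{equation}\label{bahadur}
U_i^*-x=(2d-1)\frac{B_n(x)}{\zeta(x)}+O\big(x\Lambda(x)^{-1/2}(h/x)^{1/32}\big).
\end{equation}
A Taylor expansion of $q_{1-d}$, again using \eqref{close}, gives
\begin{equation}\label{ite}
\hat Y_i(1)-\hat Y_i(0)-\alpha(x)=-q_{1-d}'(x)\Big\{\frac{B_n(x)}{\zeta(x)}+O\big(x\Lambda(x)^{-1/2}(h/x)^{1/32}\big)\Big\}.
\end{equation}

\emph{Step 4: the extreme observations.} If $U_i\le Lh$, Step 3 gives $U_i^*\le2Lh$. We also need a lower bound. For $a\in(0,1)$, \eqref{Lam}, \eqref{maximal} and (E3) give
\[
\E\Big[\one_{\mathcal G_M}\sup_{u\le ah}|\hat H_d(u)|\Big]\lesssim\sqrt{ah/n}.
\]
By \eqref{lambda} and \eqref{cross}, all these $U_i^*$ exceed $ah$ outside an event of probability $O(\sqrt a)$. Fix a small $a$, and let constants depend on it. The error in the estimated effect for observation $i$ is then at most $q_{1-D_i}(2Lh)-q_{1-D_i}(U_i\wedge ah)$. By Assumption \ref{A3}(b), the sum of these bounds divided by $n$ has expectation
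\[
\lesssim\sum_d\int_0^{Lh}\pi_d(h)(h/u)^{1/8}\;hq_{1-d}'(h)(h/u)^{3/4}\,du\lesssim h^2w(h)\lesssim\omega_n .
\]
The last inequality restricts the integral defining $\omega_n^2$ to $[h/2,h]$.

\emph{Step 5: summation.} We now combine both halves. The remainders in \eqref{ite}, summed and divided by $n$, are bounded by a variable whose expectation is of order
\begin{equation}\label{CS}
\int_{t>h}\frac{tw}{\sqrt\Lambda}\Big(\frac ht\Big)^{1/32}
\le\Big\{\int_{t>h}\frac{t^3w^2}{\Lambda}\Big(\frac ht\Big)^{1/32}\Big\}^{1/2}\Big\{\int_{t>h}\frac1t\Big(\frac ht\Big)^{1/32}\Big\}^{1/2}\lesssim\omega_n .
\end{equation}
The leading terms add up to $n^{-2}\sum_{i,j}\kappa_{ij}$, where
\[
\kappa_{ij}=-\one\{t(U_i)>Lh\}\frac{q_{1-D_i}'(U_i)}{\zeta(U_i)}\,g^\circ(Z_j)\,b_{U_i}(U_j).
\]
The diagonal terms have total expected size $\lesssim n^{-1}\int_{t>h}w/s$. This is bounded by \eqref{CS}, because $1/(ns)=t\Lambda^{-1/2}(nt)^{-1/2}$ and $nh\ge1$.

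For $i\ne j$, the mean of $\kappa_{ij}$ given observation $i$ is zero. Its mean given observation $j$ is $g^\circ(Z_j)A_{n,L}(U_j)$, where $A_{n,L}$ is defined like $A_n$ with $Lh$ in place of $h$. By \eqref{basic}, $\pi_1q_0'^2+\pi_0q_1'^2\lesssim w^2/s$. The degenerate part of the Hoeffding decomposition therefore has variance
\[
\lesssim\frac{\E\kappa_{12}^2}{n^2}\lesssim\int_{t>h}\frac{tw^2}{n^2s^3}\le\int_{t>h}\frac{t^3w^2}{\Lambda^2}\lesssim\omega_n^2 .
\]
The linear part is $(1-1/n)\Pn[g^\circ A_{n,L}]$. By \eqref{hardy},
\begin{equation}\label{Anorm}
\frac1n\int(A_{n,L}-A_n)^2\lesssim\int_{h<t\le Lh}\frac{t^3w^2}\Lambda\lesssim\omega_n^2,\qquad
\frac1n\int\{A_n-A_n(1/2)\}^2\lesssim r_n^2 .
\end{equation}
Since $r_n/n\le\omega_n$, the linear part equals $\Pn[g^\circ A_n]+O_p(\omega_n)$. Taking $M$ large and then $a$ small proves (a).

\emph{Step 6: quantiles and moments.} Call a term negligible if it is $O_p(n^{-1/2-\eta})$ for some $\eta>0$, uniformly in its arguments. On $\{t\ge1/(4N)\}$, the functions $q_d',\pi_d,\zeta$, their reciprocals and their derivatives are bounded by powers of $\log n$, as is $\|\delta'\|$. By \eqref{maximal}, $\mathbb D_f(I)$ is negligible over intervals of length at most $n^{-1/4}$, simultaneously for $O(N)$ bounded functions $f$.

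Fix $x$ with $t(x)\ge1/(3N)$. By \eqref{bahadur}, observations with $|U_i-x|\le n^{-1/4}$ satisfy $U_i^*-U_i=(2D_i-1)B_n(x)/\zeta(x)$ up to a negligible term. For the other observations, $U_i$ and $U_i^*$ lie on the same side of $x$ with probability tending to one, uniformly in $i$ and $x$. This follows from \eqref{bahadur} when $t(U_i)\ge1/(4N)$, and otherwise from $\max_i|U_i^*-U_i|=O_p(n^{-\eta})$, which Step 3 provides. Up to a negligible term, the empirical distribution function of the ranks of the $\hat Y_i(d)$ at $x$ is thus
\[
\mathbb F_n(x)+(2d-1)\pi_{1-d}(x)B_n(x)/\zeta(x).
\]
The deviation of this expression from $x$ has negligible oscillation over distances $n^{-1/4}$. Inverting, the rank $\hat u_d$ of $\hat q_d(u)$ satisfies, up to a negligible term,
\begin{equation}\label{qrank}
\hat u_d-u=-\Pn[b_u(U)]-(2d-1)\pi_{1-d}(u)B_n(u)/\zeta(u).
\end{equation}
A Taylor expansion of $q_d$ gives the result for $\hat\alpha$. The same oscillation bound gives
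\[
\hat\mu_{u,f}=\Pn[f^\circ(Z)b_u(U)]+\langle f,\delta(u)\rangle(\hat u_1-\hat u_0)
\]
up to a negligible term. Substituting \eqref{qrank} proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{maximal} and \eqref{qrank}, the estimators in \eqref{nuis} and the sample covariances have errors $O_p(n^{-1/4}\log^Cn)$, uniformly over the grid, the fixed $\tau$ and the functions used. The vector $\mu$ has at most $N^2$ entries. The matrix $\E[\mu\mu^\top]+I/N$ and its estimate have inverses of norm at most $N$. Hence $|\beta|\lesssim\log^Cn$ and $|\hat\beta-\beta|=O_p(n^{-1/4}\log^Cn)$. Lemma \ref{L1}(b) then gives
\begin{equation}\label{correction}
\hat\beta(u)^\top\hat\mu=\Pn[\Pi_N\chi_u]+O_p(n^{-1/2-\eta}),\qquad
\Pi_NX:=\mu^\top\big(\E[\mu\mu^\top]+I/N\big)^{-1}\E[\mu X].
\end{equation}

The operator $\Pi_N$ is a contraction on $L^2(P)$, and the coefficient vector of $\Pi_NX$ minimizes $\E(X-\beta^\top\mu)^2+|\beta|^2/N$. The moment families are nested and their union spans $\mathbb M$. Comparison with any fixed finite combination of moments gives
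\[
\limsup_N\E(X-\Pi_NX)^2\le\E(X-\Pi X)^2 .
\]
Since $\Pi_NX\in\mathbb M$, Pythagoras' theorem shows that $\Pi_NX\to\Pi X$ in $L^2(P)$. Therefore
\[
\tilde\alpha(\tau)-\alpha(\tau)=\Pn\chi_\tau^*+o_p(n^{-1/2}).
\]
The central limit theorem gives the limit law in (i). Regularity follows from Le Cam's third lemma, because $\dot\alpha(\tau)=\E[S\chi_\tau^*]$ along every submodel.

For the ATE put $\chi^N=N^{-1}\sum_j\chi_{j/N}$. Lemma \ref{L1}(a) and \eqref{correction} give
\begin{equation}\label{final}
\tilde\theta-\theta=\Pn\big[\alpha(U)-\theta+g^\circ A_n-\Pi_N\chi^N\big]+O_p(\omega_n+n^{-1/2-\eta}).
\end{equation}
For $F\in\{q_0',q_1',w/\zeta\}$, let $F^N(v)=-N^{-1}\sum_jF(j/N)b_{j/N}(v)$, which has mean zero. Then $F^N(v)-F^N(1/2)$ is a Riemann sum that converges to $\int_{1/2}^vF$. By local comparability,
\begin{equation}\label{riemann}
|F^N(v)-F^N(1/2)|\lesssim1+\Big|\int_{1/2}^vF\,\one\{t\ge1/N\}\Big| .
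\end{equation}
Since $h<1/N$ for large $n$, \eqref{Anorm} and Assumption \ref{A3}(c) give $\E[(\chi^N)^2]\lesssim nr_n^2$. The average in \eqref{final} thus has mean zero and variance $O(r_n^2)$, and $\omega_n\le r_n$. This proves (iii) for $\tilde\theta$. Omitting the correction proves it for $\hat\theta$.

Finally, suppose that $\mathcal J<\infty$. Dominated convergence gives
\[
n\omega_n^2\le\int(tw/s)^2\min(1,h/t)^{1/32}\to0 .
\]
It also gives $A_n\to A$ in $L^2$ and, by \eqref{riemann}, $\chi^N\to\chi$ in $L^2(P)$, with $\chi$ as in \eqref{chi}. So $\Pi_N\chi^N\to\Pi\chi$, and \eqref{final} becomes $\tilde\theta-\theta=\Pn\chi^*+o_p(n^{-1/2})$. Part (ii) follows as part (i) did.
\end{proof}

\section*{Appendix B: Examples of first stages}

\subsubsection*{1. A rotating first stage}

Let $Z$ be uniform on four ordered points. Let $\phi_1,\phi_2,\phi_3$ be an orthonormal basis of the mean-zero functions of $Z$, with $\phi_1$ strictly increasing, and take $g=\phi_1/2$. For $a\in(0,1)$ and $\lambda>0$, set
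\[
e(u)=\sqrt{1-a^2}\,\phi_1+a\cos(\lambda u/a)\,\phi_2+a\sin(\lambda u/a)\,\phi_3,\qquad
p(u,\cdot)=\frac12+\frac{e(u)}8,
\]
and $q_d(u)=u+d$. Assumptions \ref{A1}--\ref{A3} hold for some $K$, and for small $a$ the function $p$ is increasing in $z$. Here $s=1/8$, $w=1$, $\alpha'=0$ and $\|e'\|=\lambda$. Thus
\[
V_{CH}(\tau)=64\,\tau(1-\tau),\qquad
V(\tau)=64\,\frac{\sinh(\lambda\tau)\sinh(\lambda(1-\tau))}{\lambda\sinh\lambda}\le\frac{32}\lambda ,
\]
and the ratio $V(\tau)/V_{CH}(\tau)$ tends to zero as $\lambda\to\infty$.

\subsubsection*{2. The normal selection model}

We prove Proposition \ref{P1}. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Given $(\nu,Z)$, the variable $\epsilon_D$ is $\mathcal N(\rho\nu,1-\rho^2)$, so Assumption \ref{A1} holds with $U=\Phi(\epsilon_D)$. Put $x=\Phi^{-1}(u)$, $\bar\rho=\sqrt{1-\rho^2}$ and $\gamma=\rho^2/\bar\rho^2$. Then
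\[
p(u,z)=\Phi\Big(\frac{z-\rho x}{\bar\rho}\Big),\qquad q_d'(u)=\frac{\sigma_d}{\phi(x)},\qquad t\sim\frac{\phi(x)}{|x|}\ \text{ as }|x|\to\infty .
\]
Since $p$ is strictly increasing in $z$, Assumption \ref{A2} holds and $s\asymp p(u,z_{\max})-p(u,z_{\min})$.

Each difference $p(u,z)-p(u,\tilde z)$ is the normal probability of an interval of fixed length, so its logarithmic derivative in $x$ is $-\gamma x+O(1)$. Because $2s^2$ and $2\|\delta'\|^2$ are the mean squares of these differences and of their derivatives, $t\|\delta'\|\lesssim s$, and $s$ is regularly varying in $t$ with index $\gamma$. By Mills' ratio, $t|\partial_up|$ is bounded, the elasticity of $q_d'$ with respect to $t$ tends to $-1$, and that of $\pi_d$ tends to $0$ or $\gamma$. Assumption \ref{A3} follows.

If $\rho=0$, then $s$ is constant and $tw$ is bounded, so $\mathcal J<\infty$. Otherwise we may take $\rho>0$, replacing $x$ by $-x$ if necessary. As $x\to\infty$, $e(u)$ tends to the standardized indicator of $z_{\max}$. As $x\to-\infty$, it tends to minus the standardized indicator of $z_{\min}$. These limits differ when $Z$ takes at least three values, which proves (i).

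Next, $tw\asymp1/(1+|x|)$ and $du=\phi(x)\,dx$. By Mills' ratio, the integrand of $\mathcal J$ with respect to $x$ is of order
\[
\exp\Big\{\frac{(\rho x-z_{\max})^2}{\bar\rho^2}-\frac{x^2}2\Big\}\ \text{ as }x\to\infty,\qquad
\exp\Big\{\frac{(\rho|x|+z_{\min})^2}{\bar\rho^2}-\frac{x^2}2\Big\}\ \text{ as }x\to-\infty .
\]
Both are integrable if $\gamma<1/2$, and neither is if $\gamma>1/2$. At $\gamma=1/2$, that is $\rho^2=1/3$, the quadratic terms cancel, and both are integrable exactly when $z_{\min}<0<z_{\max}$. This proves (ii).

Finally, $t^3w^2=t^{1+o(1)}$ and $\Lambda=nt^{1+2\gamma+o(1)}$ as $t\to0$. For $\gamma>1/2$, splitting \eqref{rate} at $t=n^{-1/(1+2\gamma)}$ gives $r_n=n^{-1/(1+2\gamma)+o(1)}$. Since $1/(1+2\gamma)=(1-\rho^2)/(1+\rho^2)$, this proves (iii).

\section*{References}
\small
\begin{description}
\item Alejo, J., A. F. Galvao and G. Montes-Rojas (2021). A first-stage representation for instrumental variables quantile regression. arXiv:2102.01212.
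\item Athey, S. and G. W. Imbens (2006). Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74, 431--497.
\item Bingham, N. H., C. M. Goldie and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.
\item Brown, B. W. and W. K. Newey (1998). Efficient semiparametric estimation of expectations. \emph{Econometrica} 66, 453--464.
\item Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{Journal of Econometrics} 34, 305--334.
\item Chen, K., Y. Lin, Z. Wang and Z. Ying (2017). Nearly semiparametric efficient estimation of quantile regression. arXiv:1705.09599.
\item Chen, X., D. Pouzo and J. L. Powell (2019). Penalized sieve GEL for weighted average derivatives of nonparametric quantile IV regressions. arXiv:1902.10100.
\item Chernozhukov, V. and C. Hansen (2005). An IV model of quantile treatment effects. \emph{Econometrica} 73, 245--261.
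\item Chernozhukov, V. and C. Hansen (2006). Instrumental quantile regression inference for structural and treatment effect models. \emph{Journal of Econometrics} 132, 491--525.
\item Chhor, J., X. D'Haultf\oe uille, J. L'Hour and M. Mugnier (2026). Asymptotic properties of empirical quantile-based estimators. arXiv:2607.00219.
\item Cs\"org\H o, M. and P. R\'ev\'esz (1978). Strong approximations of the quantile process. \emph{Annals of Statistics} 6, 882--894.
\item Feng, Q., Q. Vuong and H. Xu (2020). Estimation of heterogeneous individual treatment effects with endogenous treatments. \emph{Journal of the American Statistical Association} 115, 231--240.
\item Firpo, S., A. F. Galvao, C. Pinto, A. Poirier and G. Sanroman (2022). GMM quantile regression. \emph{Journal of Econometrics} 230, 432--452.
\item Imbens, G. W. and J. D. Angrist (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62, 467--475.
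\item Kaido, H. and K. W\"uthrich (2021). Decentralization estimators for instrumental variable quantile regression models. \emph{Quantitative Economics} 12, 443--475.
\item Khan, S. and E. Tamer (2010). Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} 78, 2021--2042.
\item Ma, J., V. Marmer and Z. Yu (2023). Inference on individual treatment effects in nonseparable triangular models. \emph{Journal of Econometrics} 235, 2096--2124.
\item Ma, J., V. Marmer and Z. Yu (2025). Inference on the distribution of individual treatment effects in nonseparable triangular models. arXiv:2509.15401.
\item Poirier, A. (2017). Efficient estimation in models with independence restrictions. \emph{Journal of Econometrics} 196, 1--22.
\item Vuong, Q. and H. Xu (2017). Counterfactual mapping and individual treatment effects in nonseparable models with binary endogeneity. \emph{Quantitative Economics} 8, 589--610.
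\item W\"uthrich, K. (2019). A closed-form estimator for quantile treatment effects with endogeneity. \emph{Journal of Econometrics} 210, 219--235.
\end{description}

\end{document}
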